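\documentclass[aps,prl,onecolumn,amsmath,amssymb]{revtex4}

\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title{Mott cores and rings for fermionic atoms in a square optical lattice,
without the local-density approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine rigorously where the Mott regions of the harmonically trapped
Fermi-Hubbard model on the square lattice lie, and how flat they are.
For every repulsion $U>0$, and $N\to\infty$ atoms at fixed effective density
$\rho$, the local-density energy has relative error $O(N^{-1/3})$. The squared
deviations of the site occupancies from one add up to only $O(N^{1/2})$ over
the interior of a Mott core or ring.
The Mott coverage tends to $[\min(\rho,\rho_m)-\rho_c]_+/\rho$, where
$[\rho_c,\rho_m]$ is exactly the set on which $\rho^2(\pi R_{sc}^2-1)$ is
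largest, $R_{sc}$ being the scaled cloud size. The cloud size thus determines
the coverage, the Mott gap and the central density.
When $U$ exceeds $1+\sqrt2$ times the bandwidth we also prove a Gauss law, for
general potentials and temperatures. It implies that in the ground state a
disc or annulus deep in the Mott region holds one atom per site up to a total
error $O(1)$, and this order is optimal.
At large $U$, a staggered field that vanishes as $N\to\infty$ produces N\'eel
order in both cores and rings.
\end{abstract}

\maketitle

Fermionic atoms in an optical lattice realize the Hubbard model inside a trap,
so that the insulator usually appears as one region of an otherwise metallic
cloud. Such regions were first detected through the double occupancy and the
cloud size \cite{Jordens,Schneider}. In two dimensions they have since been
imaged site by site \cite{Greif,Cheuk}, and the equation of state
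\cite{Cocchi} and antiferromagnetic correlations \cite{Mazurenko} have been
measured. Their theory rests on numerical work, often combined with the
local-density approximation (LDA) \cite{Rigol,Helmes,DeLeo,Scarola}. For the
square lattice, Mendes-Santos, Paiva and dos Santos \cite{MPS} applied the LDA
to small-cluster data. They found that a Mott core forms at an effective
density $\rho_c$ and opens into a ring at $\rho_m$, that the Mott coverage
peaks at $\rho_m$, and that both thresholds leave marks on global quantities.

Rigorous results on the uniform model are very recent. Grover \cite{Grover}
proved a charge gap at strong repulsion, and Mishra and Senthilkumar \cite{MS}
proved N\'eel order at half filling. Neither theorem covers a trap, where the
local chemical potential always runs out of the gap. Proofs of the LDA in
density functional theory \cite{LLS,Mietzsch,JLM} concern the energy of
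continuum systems, and do not give the occupancy of individual sites.
Here we treat the trapped Hamiltonian itself. Our main result is an exact form
of the core-ring phase diagram, with Mott regions defined through site-resolved
occupancies [Eqs.\,(\ref{flat}), (\ref{gauss}) and (\ref{theta})], together
with an exact rule for reading it from the cloud size [Eqs.\,(\ref{Gamma}) and
(\ref{n0})].

We consider
\begin{equation}
H=\sum_{\ave{ij}}K_{ij}+U\sum_i n_{i\up}n_{i\dn}-\sum_i\mu_i n_i,
\qquad \mu_i=\mu_0-V_t r_i^2,
\end{equation}
with $U>0$, $n_i=n_{i\up}+n_{i\dn}$ and
$K_{ij}=-t\sum_\sigma(c^\dagger_{i\sigma}c_{j\sigma}+\text{H.c.})$. Thus
$\|K_{ij}\|=2t$, and the bandwidth is $W=8t$. The sites fill a box
$\Lambda\subset\mathbb Z^2$ of side $O(V_t^{-1/2})$ that contains all sites
with $\mu_i\ge -W$. As in Ref.\,\cite{MPS} the ensemble is grand canonical:
$E$ is the lowest eigenvalue of $H$, and $\ave{\cdot}$ is any ground state,
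pure or mixed. We set $N=\sum_i\ave{n_i}$ and $\rho=NV_t/4t$. Asymptotic
statements refer to $V_t\to0$ at fixed $t$ and $U$, with $\mu_0$ in a compact
subset of $(-4t,\infty)$. We write $x_+=\max(x,0)$.

For a set $A$ of sites, $H_A$ is the part of $H$ supported in $A$, $E_A$ is its
lowest eigenvalue, and $\partial A$ is the set of bonds with exactly one end in
$A$. With $q_i=n_i-1$ and $v_i=\mu_i-U/2$,
\begin{equation}
H_A=H^0_A-\sum_{i\in A}v_iq_i-\sum_{i\in A}\mu_i,\qquad
H^0_A=\sum_{\ave{ij}\subset A}K_{ij}+\frac U2\sum_{i\in A}q_i^2 .
\end{equation}
If $A$ is divided into pieces $A_k$ by cutting $b$ bonds, then
\begin{equation}
\sum_kE_{A_k}-2tb\le E_A\le\sum_kE_{A_k}.
\label{cut}
\end{equation}
The upper bound holds because a cut bond has zero mean in a product of number
eigenstates. Applied to $\Lambda=A\cup(\Lambda\setminus A)$, it gives
\begin{equation}
\ave{H_A}\le E_A+2t|\partial A| .
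\label{local}
\end{equation}
All annuli below are centered on the trap, include discs as a special case, and
lie within the radius $r_0=[(\mu_0+4t)/V_t]^{1/2}$. Each bounding circle
therefore cuts at most $p=8r_0+4$ bonds.

We first collect what is needed from the homogeneous model. Let $-P(\mu)$ be its
ground-state energy per site on large tori. The pressure $P$ is convex, with
density $0\le P'\le2$. It vanishes for $\mu\le-4t$, and a polarized Fermi sea
shows that it is positive for $\mu>-4t$. By particle-hole symmetry
$P(\mu)-\mu$ is even about $U/2$. Its minimum is $-e_0$, where $e_0$ is the
energy per site at half filling. The minimizers form the Mott plateau:
\begin{equation}
P(\mu)=\mu-e_0\quad\Longleftrightarrow\quad \mu_-\le\mu\le\mu_+,
\qquad \mu_\pm=\tfrac12(U\pm\Delta).
\label{plateau}
\end{equation}
This defines $\Delta\ge0$ for every $U$. Grover's theorem \cite{Grover} says
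that for $U>(1+\sqrt2)W$ all ground states with a uniform
$|\mu-U/2|<\Delta_G/2$ are half filled, so that
\begin{equation}
\Delta\ge\Delta_G\equiv\sqrt{(U-W)^2-2W^2}.
\label{grover}
\end{equation}

For a uniform $\mu$ on any finite set $A$,
\begin{equation}
\big|E_A+P(\mu)|A|\big|\le t|\partial A|.
\label{bulk}
\end{equation}
To see this, restrict to $A$ a translation-averaged ground state of a large
torus. Its energy differs from $|A|$ times the energy per site by half the mean
of the boundary bonds, which gives the upper bound. The same bound for the
complement of $A$ in the torus, with Eq.\,(\ref{cut}), gives the lower one. The
trial state has uniform density, so the upper bound also holds for a nonuniform
potential whose mean over $A$ is $\mu$.

The trap can now be included. With $\Pi(\mu)=\int_{-4t}^\mu P(\mu')\,d\mu'$, we
claim that for every $U>0$
\begin{equation}
E=-\frac{\pi}{V_t}\,\Pi(\mu_0)+O(V_t^{-2/3}).
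\label{lda}
\end{equation}
Divide $(-4t,\mu_0]$ into $m$ intervals of length $\delta$. Let $A_k$ be the
annulus on which $\mu_i$ lies in the $k$th interval, and $\bar\mu_k$ the mean
of $\mu_i$ there. Leaving the other sites empty, Eqs.\,(\ref{cut}) and
(\ref{bulk}) give $E\le-\sum_k|A_k|P(\bar\mu_k)+2tpm$.

For the opposite bound, draw a single number $s$ uniformly from $[0,1]$. Round
each $\mu_i>-4t$ to the upper end of its interval if it exceeds the lower end
by more than $s\delta$, and to the lower end otherwise. The rounded potential
has mean $\mu_i$, so $E$ is at least the mean of the rounded ground-state
energies. Each rounded potential is constant on at most $m$ annuli, and the
remaining region has nonnegative energy. Hence
$E\ge-\sum_i\tilde P(\mu_i)-4tpm$, where $\tilde P$ interpolates $P$ linearly
between the ends of the intervals. By convexity,
\begin{equation}
\sum_k|A_k|P(\bar\mu_k)\le\sum_iP(\mu_i)\le\sum_i\tilde P(\mu_i)
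=\sum_k|A_k|\tilde P(\bar\mu_k).
\end{equation}
On each interval $\tilde P-P$ is at most $\delta/4$ times the increase of $P'$,
and these increases total at most 2. The outer members therefore differ by at
most $\frac\delta2\max_k|A_k|=O(m^{-2}V_t^{-1}+p/m)$. Counting lattice points
in discs gives $\sum_iP(\mu_i)=\pi\Pi(\mu_0)/V_t+O(p)$. The choice
$m\sim V_t^{-1/6}$ proves Eq.\,(\ref{lda}). No smoothness of $P'$ was used, so
first-order transitions are allowed.

Now use the ground state as a trial state for $\mu_0\pm st$, and then for
$V_t(1\pm s)$, with $s=(V_t/t)^{1/6}$. Since $\Pi'=P$ is Lipschitz,
Eq.\,(\ref{lda}) gives
\begin{equation}
\rho=\frac{\pi}{4t}P(\mu_0)+O(N^{-1/6}),\qquad
V_t^2\sum_ir_i^2\ave{n_i}=\pi\Pi(\mu_0)+O(N^{-1/6}).
\label{moments}
\end{equation}
Our limit is thus $N\to\infty$ with $\rho$ of order one, and $p=O(N^{1/2})$.
The leading term of the first relation is the known hydrostatic identity for a
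planar harmonic trap \cite{Cho}.

The coarse density profile follows as well. Let $\bar n_i$ be the mean
occupancy of an $\ell\times\ell$ square with corner $i$, where
$1\ll\ell\ll N^{1/2}$. Bound the energy of this square from above by
Eqs.\,(\ref{local}) and (\ref{bulk}), and bound its energy at a uniform $\mu'$
from below by Eq.\,(\ref{bulk}). The result, uniformly in $i$, is
\begin{equation}
(\mu'-\mu_i)\,\bar n_i\le P(\mu')-P(\mu_i)+o(1).
\label{profile}
\end{equation}
Every limit of $\bar n_i$ therefore lies between the left and right derivatives
of $P$ at the limiting value of $\mu_i$.

Block averages cannot distinguish a flat plateau from a density wave, so we turn
to individual sites. Define
\begin{equation}
\M_\eta=\{i:\ |v_i|\le\Delta/2-\eta\},\qquad \M=\M_0 .
\end{equation}
\emph{For every $U>0$, every $0<\eta<\Delta/2$ and every $V_t$,}
\begin{equation}
\sum_{i\in\M_\eta}\big(\ave{n_i}-1\big)^2\le\frac{12\,t\,\Delta}{U\eta}\,p .
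\label{flat}
\end{equation}
The sum extends over an area, but the bound is proportional to a perimeter.
Taking $\eta\sim N^{-1/4}$ bounds the sum over all of $\M$ by $O(N^{3/4})$.

To prove this, put $B=\M_\eta$, which is an annulus. Let $u_i$ be a monotone
function of $r_i$ with $|u_i|\le\Delta/2$ on $B$. It is the mean of
$\frac\Delta2\,\mathrm{sgn}(u_i-s)$ over $s$ uniform in $[-\Delta/2,\Delta/2]$.
Each such step potential divides $B$ into two annuli, at $\mu_+$ and at
$\mu_-$. Equations (\ref{cut}), (\ref{plateau}) and (\ref{bulk}) then give the
operator inequality
\begin{equation}
H^0_B-\sum_{i\in B}u_iq_i\ge e_0|B|-6tp ,
\label{stable}
\end{equation}
which also holds for $\eta=0$. Let $X=\ave{H^0_B}-e_0|B|$ and
$Y=\sum_{i\in B}v_i\ave{q_i}$. Equations (\ref{local}) and (\ref{bulk}) give
$X-Y\le6tp$. Equation (\ref{stable}) with $u_i=v_i/(1-2\eta/\Delta)$ gives
$Y\le(1-2\eta/\Delta)(X+6tp)$. Together they yield
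\begin{equation}
X+6tp\le 6tp\,\Delta/\eta .
\label{X}
\end{equation}

The last step is the Gaussian domination of Kubo and Kishi \cite{KK}: replacing
each $q_i^2$ in $H_B^0$ by $(q_i-\alpha_i)^2$, with real $\alpha_i$, cannot
lower the ground-state energy. We recall the reason. In the Trotter formula,
write each interaction factor as a Gaussian average of $e^{i\phi q_i}$. The
trace becomes the square of a spinless trace, which is real because the
particle-hole transformation undoes complex conjugation. The $\alpha_i$
multiply this nonnegative integrand by a phase, and so cannot increase the
partition function. Choosing $\alpha_i=\ave{q_i}$ and using Eq.\,(\ref{bulk}),
we obtain $\frac U2\sum_{i\in B}\ave{q_i}^2\le X+2tp$. With Eq.\,(\ref{X}),
this proves Eq.\,(\ref{flat}).

At strong repulsion we can control every site, at any temperature and in a
general potential. Let the $v_i$ be arbitrary real numbers, let
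$\ave{\cdot}_\beta$ be the Gibbs state, and fix $A\subset\Lambda$ and an integer
$d\ge1$. Suppose that, within graph distance $d$ of $A$, doublons and holes cost
$U/2\mp v_i\ge a_\pm>0$, and that $|v_i-v_j|\le F$ on each bond. Nothing is
assumed farther away. Put $a=\min(a_+,a_-)$, and let $\lambda$ be the larger
eigenvalue of
\begin{equation}
\mathsf T=4t\begin{pmatrix}1/a_+&\sqrt{2/(a_+a_-)}\\
\sqrt{2/(a_+a_-)}&1/a_-\end{pmatrix}.
\end{equation}
\emph{If $\lambda<1$, then}
\begin{equation}
\Big|\sum_{i\in A}\ave{n_i}_\beta-|A|\Big|\le
\frac{3\lambda^3}{(1-\lambda^2)^4}\,\frac Ft\,|\partial A|
+|A|\left[\sqrt2\,\lambda^d+\frac{2e^{-(1-\sqrt\lambda)a\beta}}{1-\lambda}\right].
\label{gauss}
\end{equation}
This is a Gauss law. Up to exponentially small terms, the excess charge is
bounded by the field times the boundary length, as in a dielectric.

The proof starts from the doublon-hole curves and the H\"older estimate of
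Grover \cite{Grover}, which have a precursor for hard-core bosons in
Ref.\,\cite{ALSSY}. The charge gap requires only curves that wind around the
time circle. For a local density we need two further steps. Curves must be
stopped before they reach the metal, and loops that do not wind must be
canceled against their reverses.

Drop the constant $\sum_i\mu_i$, expand $Z=\mathrm{Tr}\,e^{-\beta H}$ in the
hopping, and resolve the charges $q_i$ at all times. The series converges
absolutely in finite volume. Follow doublons forward in time, holes backward,
and each hop in the direction of the moving atom. Every history then consists
of disjoint oriented closed curves. If a curve passes through site $i$ at time
zero, follow it from this root until it either closes or has made $d$ hops.
Call the resulting piece $\gamma$. Its segments have sites $i_k$, durations
$s_k$ and time directions $\xi_k=\pm1$, with $i_0=i$. Then
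\begin{equation}
\ave{q_i}_\beta=\sum_\gamma\xi_0\,w(\gamma),\qquad
\ave{q_i^2}_\beta=\sum_\gamma w(\gamma),
\label{curves}
\end{equation}
where the sums include integrals over hopping times, and $Zw(\gamma)$ is the
total amplitude of all histories containing $\gamma$.

The root and the hops of $\gamma$ divide the time circle into intervals. During
an interval of length $\tau$, $\gamma$ fixes the charges on some set $S$.
Summing over the other hops gives the projector on these charges times
$e^{-\tau H_{\Lambda\setminus S}}$, apart from the on-site cost of $S$. This
operator has Schatten $(\beta/\tau)$-norm $Z_{\Lambda\setminus S}^{\tau/\beta}$.
Peierls' inequality gives $Z_{\Lambda\setminus S}\le Z$, because
$H_{\Lambda\setminus S}$ is the compression of $H$ to states with one up spin on
each site of $S$. A hop of $\gamma$ has norm $t_k=t$ if it preserves the time
direction, and $t_k=\sqrt2\,t$ if it creates or destroys a pair. For the last hop
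we always use $t_k=\sqrt2\,t$, which is also the norm of the unprojected
operator $t\sum_\sigma c_{j\sigma}^\dagger c_{i\sigma}$. H\"older's inequality
for traces now gives
\begin{equation}
|w(\gamma)|\le\prod_kt_k\,\exp\Big(-\sum_ka_{\xi_k}s_k\Big).
\label{holder}
\end{equation}

A piece with $n\ge1$ hops is specified by its $n$ lattice steps and by
$\xi_k,s_k$ for $0\le k<n$. If it is closed, its final segment back to the root
is determined by these data, and we bound the corresponding factor by one. With
$z=(a_+^{-1/2},a_-^{-1/2})$, the sum of the bound (\ref{holder}) over the data
is at most
\begin{equation}
4\sqrt2\,t\;z\cdot\mathsf T^{\,n-1}z\le\sqrt2\,(\mathrm{tr}\,\mathsf T)\,\lambda^{n-1}
\le\sqrt2\,\lambda^n ,
\label{sum}
\end{equation}
where $\mathrm{tr}\,\mathsf T\le\lambda$ because $\det\mathsf T<0$. Each of the
$4^n$ step sequences has an equal share of this bound.

The stopped pieces thus contribute at most $\sqrt2\lambda^d$ per root. A closed
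loop that winds has total duration at least $\beta$. We extract
$e^{-(1-\sqrt\lambda)a\beta}$ from its weight, which replaces $a_\pm$ by
$\sqrt\lambda\,a_\pm$, and hence $\lambda$ by $\sqrt\lambda$, in
Eq.\,(\ref{sum}). Summing over even $n$, including the two loops with $n=0$,
gives the last term of Eq.\,(\ref{gauss}).

There remain the closed loops that do not wind. Such a loop crosses time zero
equally often in both directions. If it stays in $A$, its contributions to
$\sum_{i\in A}\ave{q_i}_\beta$ therefore cancel. Otherwise we pair it with the
reversed loop $\bar\gamma$, which has the same root and the opposite $\xi_0$.
Consider the pseudospin rotation \cite{YZ}
\begin{equation}
\mathcal C_i=\exp\Big[\frac\pi2(-1)^i\big(c^\dagger_{i\up}c^\dagger_{i\dn}
-c_{i\dn}c_{i\up}\big)\Big],
\end{equation}
with $(-1)^i$ the sublattice sign. It exchanges doublon and hole and acts as the
identity on a singly occupied site, and $\mathcal C_i\mathcal C_j$ commutes with
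$K_{ij}$. Conjugate the operator of each time interval by
$\prod_{i\in S}\mathcal C_i$. This reverses the charges on $S$ and leaves
$H_{\Lambda\setminus S}$ unchanged. At a hop that changes $S$ into $S'$, the
sites of $S'\setminus S$ are singly occupied just before, and those of
$S\setminus S'$ just after. Both adjacent products may therefore be extended to
$S\cup S'$, which contains both ends of the bond. The hop then becomes the
corresponding hop of $\bar\gamma$, sign included. The two traces are thus equal,
and only the potential distinguishes the weights:
\begin{equation}
w(\bar\gamma)=e^{-2\Phi}w(\gamma),\qquad
\Phi=\sum_{k=1}^{n-1}\xi_ks_k\,(v_{i_k}-v_{i_0}),
\label{reverse}
\end{equation}
where we used $\sum_{k=0}^n\xi_ks_k=0$.

It follows that
$|w(\gamma)-w(\bar\gamma)|\le|\Phi|\,(|w(\gamma)|+|w(\bar\gamma)|)$. Now
$|v_{i_k}-v_{i_0}|\le F\min(k,n-k)$, and a factor $s_k$ costs at most $1/a$ on
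integration. Inserting $|\Phi|$ therefore multiplies the bound (\ref{sum}) by at
most $Fn^2/4a$. A loop that is rooted in $A$ and leaves it crosses $\partial A$
at least twice, so a given step sequence has at most $n|\partial A|/2$ such
roots. With $n=2j$ and $1/a\le\lambda/4t$, the total is at most
\begin{equation}
\frac{\sqrt2\,F}{a}\,|\partial A|\sum_{j\ge1}j^3\lambda^{2j}
\le\frac{3\lambda^3}{(1-\lambda^2)^4}\,\frac Ft\,|\partial A| .
\label{loops}
\end{equation}
This proves Eq.\,(\ref{gauss}). Its limit $\beta\to\infty$ holds for every
ground state, even a degenerate one. Indeed, $\sum_{i\in A}\ave{n_i}$ lies
between its values for the potentials shifted by $\pm\epsilon$ on $A$, and we
may let $\epsilon\to0$.

Return to the trap, with $U>(1+\sqrt2)W$. For $a_\pm=U/2\mp v$, the condition
$\lambda<1$ reads $|v|<\Delta_G/2$. We have $F=O(N^{-1/2})$, and may take $d$ to
be a large multiple of $\ln N$. Throughout the region $|v_i|\le\Delta_G/2-\eta$,
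with $\eta>0$ fixed, every site $i$ and every annulus $A$ then satisfy
\begin{equation}
\ave{n_i}=1+O(N^{-1/2}),\qquad \sum_{i\in A}\ave{n_i}=|A|+O(1).
\label{O1}
\end{equation}
The same is true at temperatures up to a small multiple of $t/\ln N$.

The error $O(1)$ cannot be replaced by $o(1)$, because a Mott core is slightly
overfilled. To show this we need, for $U\ge2t$,
\begin{equation}
-32t^2/U\le e_0\le-t^2/U .
\label{e0}
\end{equation}
The upper bound follows from isolated dimers. The lower one follows from the
two-site inequality $K_{ij}+\frac U8(q_i^2+q_j^2)\ge-16t^2/U$.

Fix a large $U/t$ and $\mu_0=U/2$, and take $\beta\to\infty$ and then $N$ large.
Let $B$ be the disc $V_tr^2\le U/8$, and $A$ the disc $V_tr^2\le y$, with $y$
uniform in $[0,U/8]$. Below, $c$ denotes positive absolute constants. Here
$\lambda=O(t/U)$ and $F|\partial A|=O(U)$, so the terms $j\ge2$ of
Eq.\,(\ref{loops}) add up to $O(t^4/U^4)$. On a bond $b$ with potential drop
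$f_b\ge0$, the two nonwinding two-hop loops of duration $s$ have weights
$2t^2e^{-Us\pm f_bs}G_b(s)$. We have $G_b\le1$ by the H\"older estimate, and
$G_b\ge0$ because the two hops are adjoint to each other. These loops cross time
zero with measure $s\,ds$. Put $I_b=U^2\int se^{-Us}G_b\,ds\le1$. By the
Cauchy-Schwarz inequality, each $b\in\partial A$ adds to the charge of $A$ the
amount
\begin{equation}
4t^2\int se^{-Us}\sinh(f_bs)\,G_b(s)\,ds\ge 4t^2f_bI_b^2/U^3 .
\end{equation}

Equations (\ref{X}) and (\ref{e0}) bound the kinetic energy in $B$ from above by
$-t^2|B|/U+O(N^{1/2})$. Also $|\ave{K_{ij}}|\le4t\ave{q_i^2+q_j^2}^{1/2}$, since
$K_{ij}$ vanishes between states with $q_i=q_j=0$. The mean of $\ave{q_i^2}$ over
$B$ is thus at least $ct^2/U^2$. Equation (\ref{curves}) gives
$\ave{q_i^2}=(4t^2/U^2)\sum_{b\ni i}I_b+O(t^4/U^4)$, so a fraction $c$ of the
bonds in $B$ have $I_b\ge c$. A bond belongs to $\partial A$ with probability
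$8f_b/U$, and $f_b=V_t|2x+1|$ if it joins the coordinates $x$ and $x+1$. Any
fixed fraction of the bonds in $B$ therefore has $\sum_bf_b^2\ge cU^2$. Hence
the excess charge of $A$, averaged over $y$, is at least $ct^2/U^2$, however
large $N$ is.

The magnetic order of the uniform model can also be carried into the trap. Let
$M_A=\sum_{i\in A}(-1)^iS_i^z$. Corollary 1.3 of Ref.\,\cite{MS}, which uses a
computer-assisted theorem of Chadha, Wang, Nosov, Scheer and Khalaf, concerns
the half-filled singlet ground state $\psi$ on even $L\times L$ tori. It states
that $\liminf_L3\|M\psi\|^2/L^4\ge0.00227$ for every sufficiently large fixed
$U/t$. For such $U$ and any $h>0$, every ground state of the trapped Hamiltonian
$H-hM_\Lambda$ satisfies
\begin{equation}
\ave{M_\M}\ge0.027\,|\M|-12tp/h .
\label{neel}
\end{equation}
To see this, take the standard trial state
$(\psi+M\psi/\|M\psi\|)/\sqrt2$ \cite{KHL}. For large $L$ its moment per site
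exceeds $0.027$, and its excess energy is
$\ave{[M,[H,M]]}_\psi/(4\|M\psi\|^2)=O(L^{-2})$. Average it over translations,
combining the odd ones with a spin flip, and restrict it to $\M$. As in
Eqs.\,(\ref{local}) and (\ref{bulk}),
\begin{equation}
\Big\langle H_\M^0-\sum_{i\in\M}v_iq_i-hM_\M\Big\rangle
\le(e_0-0.027h)|\M|+6tp .
\end{equation}
Subtracting Eq.\,(\ref{stable}) proves Eq.\,(\ref{neel}). A field $h\to0$ with
$hN^{1/2}\to\infty$ thus gives a macroscopic N\'eel moment to a core or a ring.
It changes $E$ only by $o(N)$, so the leading terms in Eq.\,(\ref{moments}) are
unaffected.

We now return to zero field and arbitrary $U>0$, and determine the size of the
Mott region. Call $i$ a Mott site if $|\ave{n_j}-1|\le1/\ell$ at \emph{every}
site $j$ of the $\ell\times\ell$ square with corner $i$, where
$1\ll\ell\ll N^{1/8}$. By Eq.\,(\ref{flat}), only $O(\ell^2N^{1/2})$ sites of
$\M_\eta$ violate this inequality, and they spoil $O(\ell^4N^{1/2})=o(N)$
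squares. Conversely, Eq.\,(\ref{profile}) at $\mu'=U/2$ reads
$v_i(\bar n_i-1)\ge P(\mu_i)-\mu_i+e_0-o(1)$. For large $N$ this excludes Mott
sites with $|v_i|\ge\Delta/2+\eta$. Letting $\eta\to0$, we find that the set of
Mott sites differs from $\M$ by $o(N)$ sites.

The area of $\M$ is $(\pi/V_t)[(\mu_0-\mu_-)_+-(\mu_0-\mu_+)_+]$. Let $\theta$ be
the number of Mott sites divided by $N$. Equations (\ref{plateau}) and
(\ref{moments}) give, \emph{for every $U>0$,}
\begin{equation}
\theta=\frac{[\min(\rho,\rho_m)-\rho_c]_+}{\rho}+o(1),\qquad
\rho_{c}=\frac{\pi}{W}(U-2e_0-\Delta),\qquad
\rho_{m}=\frac{\pi}{W}(U-2e_0+\Delta).
\label{theta}
\end{equation}
Whenever $\Delta>0$, the cloud has no Mott region for $\rho<\rho_c$, a core for
$\rho_c<\rho\le\rho_m$, and a ring for $\rho>\rho_m$. The coverage has a unique
maximum, equal to $1-\rho_c/\rho_m$, at the core-ring transition. The collapse of
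$\theta$ onto a function of $\rho$, attributed in Ref.\,\cite{MPS} to the LDA, is
therefore exact for large clouds.

These formulas give explicit bounds on the phase diagram. Comparison with a
polarized Fermi sea, of dispersion $\varepsilon_{\mathbf k}$, gives
\begin{equation}
-e_0=P(\mu_-)-\mu_-\ge\int\!\frac{d^2k}{4\pi^2}\,(\varepsilon_{\mathbf k}-\mu_-)_+
\ge\frac{(4t-\mu_-)_+^2}{8\pi t},
\end{equation}
while Eq.\,(\ref{grover}) gives $\mu_-\le4t+O(t^2/U)$. With Eq.\,(\ref{e0}), as
$U/t\to\infty$,
\begin{equation}
\rho_c=\pi+O\big(\sqrt{t/U}\big),\qquad
\rho_m=\pi\,(2U/W-1)+O\big(\sqrt{t/U}\big).
\end{equation}
This accounts for the weak dependence of $\rho_c$ on $U$, and the strong one of
$\rho_m$, seen in Ref.\,\cite{MPS}. At $U=4W$, Eqs.\,(\ref{grover}) and
(\ref{e0}) give $\rho_c\le5.05$ and $\rho_m-\rho_c\ge2\pi\sqrt7$. The limiting
coverage is then at least $50\%$ for $10.1\le\rho\le33.2$, and its maximum
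exceeds $76\%$.

We come to the global probes. The scaled cloud size and the global
compressibility \cite{Schneider,MPS} are
\begin{equation}
R_{sc}^2=\frac{2}{N^2}\sum_ir_i^2\ave{n_i},\qquad
\kappa=-\frac1{R_{sc}^2}\frac{dR_{sc}}{d\rho},
\end{equation}
where we differentiate after taking $N\to\infty$. Equation (\ref{moments}) gives
\begin{equation}
\Gamma\equiv\rho^2(\pi R_{sc}^2-1)
=\Big(\frac{\pi}{4t}\Big)^2\big[2\Pi(\mu_0)-P(\mu_0)^2\big]+O(N^{-1/6}).
\label{Gamma}
\end{equation}
The bracket has derivative $2P(1-P')$. Hence \emph{the limiting $\Gamma(\rho)$
increases strictly below $\rho_c$, is constant on $[\rho_c,\rho_m]$, and
decreases strictly above $\rho_m$.} The ends of this flat maximum give both
thresholds, without differentiating the data. They also give the whole curve
$\theta(\rho)$, the gap $\Delta=W(\rho_m-\rho_c)/2\pi$, and $e_0$.

Let $n_0=P'(\mu_0)$ be the central density. Since $d\Gamma/d(\rho^2)=1/n_0-1$,
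\begin{equation}
\frac1{n_0}=\pi R_{sc}^2\,\big(1-\rho R_{sc}\kappa\big),
\label{n0}
\end{equation}
with one-sided derivatives wherever $P'$ jumps. Away from the thresholds, the
values of $R_{sc}$ and $\kappa$ at a single $\rho$ therefore decide the shape.
The right-hand side exceeds one before the core forms, equals one for a core,
and is less than one for a ring. The equation also identifies the singularities
of $\kappa$. It jumps at $\rho_c$ and $\rho_m$ if and only if the homogeneous
density jumps at the plateau edges. If instead $\Delta>0$ and the density reaches
the plateau continuously, with slope $\chi=dn/d\mu$, then $d\kappa/d\rho$ changes
by $4t\chi/(\pi^2\rho R_{sc}^3)$, downward at $\rho_c$ and upward at $\rho_m$.

The double occupancy per atom, $D=N^{-1}\sum_i\ave{n_{i\up}n_{i\dn}}$, provides a
second test. The pressure is convex in $U$, so for all but countably many $U$ the
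derivative $\partial_UP$ exists at almost every $\mu$. For such $U$, the
concavity of $E$ in $U$ and Eq.\,(\ref{lda}) give
$\rho D\to-(\pi/4t)\int^{\mu_0}\partial_UP\,d\mu$. On the plateau
$-\partial_UP=e_0'(U)$, because the convex function $\mu-e_0(U)$ touches $P$ from
below there. In the limit, $D=e_0'(U)+\text{const}/\rho$ throughout the core
regime, so $\rho^2\,dD/d\rho$ is constant between the two thresholds.

In summary, the core-ring phase diagram is an exact property of large trapped
clouds. It is fixed by two numbers of the homogeneous model, $e_0$ and $\Delta$,
and both can be read from the cloud size. The Mott regions are flat at the level
of single sites, and at strong repulsion their residual charge is a boundary
polarization. We have not proved that $\Delta>0$ for $U\le(1+\sqrt2)W$; there our
formulas hold with the true $\Delta$, whatever its value. Nor have we proved
N\'eel order in the trap at strictly zero field, or optimized the constants for
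clouds of $10^3$ atoms.

Finally, the position of the coverage maximum depends on the dimension. The
arguments that identify the Mott sites with $\M$ carry over to the cubic lattice,
with spheres in place of circles. The number of Mott atoms is then proportional to
$(\mu_0-\mu_-)_+^{3/2}-(\mu_0-\mu_+)_+^{3/2}$, whose logarithmic derivative at
$\mu_0=\mu_+$ is $3/(2\Delta)$. The number of remaining atoms is proportional to
the integral of $(\mu_0-\mu)_+^{1/2}P'(\mu)$ outside the plateau, whose
logarithmic derivative there is at most $1/(2\Delta)$. In three dimensions the
coverage is thus still rising when the core opens, and it is largest for a Mott
shell.

\end{document}
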